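# Cliques and shift graphs in stable and simple graphs: sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph with $\chi(G)>\mu\ge\aleph_0$. If $|G|\le 2^\mu$ and the edge relation is stable, then $G$ has a clique of size $\mu^+$. If $|G|\le\beth_n(\mu)$, then $G$ contains all finite subgraphs of the shift graph $\mathrm{Sh}_n(\omega)$ when its theory is stable, and of $\mathrm{Sh}_{2n-1}(\omega)$ when its theory is simple. These bounds are optimal. They strengthen both parts of a theorem of Halevi, Kaplan and Shelah and prove their conjecture on the chromatic spectrum. We also show that the failure of the strong Taylor conjecture for graphs with simple theory is equiconsistent with an $\omega$-Erdős cardinal.

## 1. Introduction

Throughout, $G=(V,E)$ is an infinite graph and $\mu$ is an infinite cardinal. We call $G$ *stable* or *simple* if its complete first-order theory is. Put $\beth_0(\mu)=\mu$ and $\beth_{n+1}(\mu)=2^{\beth_n(\mu)}$.

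For a linear order $I$ and $n\ge1$, the *shift graph* $\mathrm{Sh}_n(I)$ has the increasing $n$-tuples from $I$ as vertices. It has an arc $(z_0,\dots,z_{n-1})\to(z_1,\dots,z_n)$ whenever $z_0<\dots<z_n$. Colourings and cycles of a digraph are those of its underlying graph.

We say that $G$ **contains $\mathrm{Sh}_n$** if it has a subgraph, not necessarily induced, isomorphic to $\mathrm{Sh}_n(N)$ for every finite $N$. This depends only on $\mathrm{Th}(G)$, and it is stronger for smaller $n$. Containing $\mathrm{Sh}_1$ means having arbitrarily large finite cliques.

The *strong Taylor conjecture* says that every uncountably chromatic graph contains some $\mathrm{Sh}_n$. Hajnal and Komjáth [HK] refuted it for general graphs.

### Previous results

The best previous results known to us are due to Halevi, Kaplan and Shelah.

* If $E$ is a stable relation and $|G|=\chi(G)=\mu^+$, then $G$ has a clique of size $\mu^+$ [HKS3].
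* If $G$ is simple, $|G|\le2^\mu$ and $\chi(G)>\mu$, then $G$ contains $\mathrm{Sh}_1$ [HKS3].
* $G$ contains some $\mathrm{Sh}_n$ if it is $\omega$-stable with $\chi(G)>\aleph_0$, or superstable with $\chi(G)>2^{\aleph_0}$ [HKS1], or stable with $\chi(G)>\beth_2(\aleph_0)$ [HKS2].

Let $\mathrm{ch}_T(\kappa)$ be the least size of a model of $T$ with chromatic number at least $\kappa$. Section 4 of [HKS3] conjectures that if $T$ is stable and $\mathrm{ch}_T(\mu^+)\le\beth_{n-1}(\mu)^+$ for all $\mu$, then its models contain $\mathrm{Sh}_m$ for some $m\le n$. The case $n=1$ is proved there. That paper also asks whether a counterexample to the strong Taylor conjecture can be stable or simple. More recent work treats countable graphs [KNT] and classes of finite graphs defined by equality patterns [ABHSZ].

### New results

An *infinite ladder* consists of vertices $a_i,b_i$ $(i<\omega)$ such that $a_iEb_j$ holds for $i<j$ and fails for $i>j$. A graph with stable edge relation has no infinite ladder.

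**Theorem A.** *If $G$ has no infinite ladder, $|G|\le2^\mu$ and $\chi(G)>\mu$, then $G$ has a clique of size $\mu^+$.*

The bound $2^\mu$ is optimal: $\mathrm{Sh}_2((2^\mu)^+)$ is triangle-free, has stable edge relation, and has chromatic number greater than $\mu$ [HKS3, §2].

**Theorem B.** *Let $n\ge1$, $|G|\le\beth_n(\mu)$ and $\chi(G)>\mu$.*

1. *If $G$ is stable, it contains $\mathrm{Sh}_n$.*
2. *If $G$ is simple, it contains $\mathrm{Sh}_{2n-1}$.*

*Both statements are sharp. For every $\mu$ and $n\ge2$, among the graphs of size $\beth_{n-1}(\mu)^+$ and chromatic number greater than $\mu$ there is a stable one not containing $\mathrm{Sh}_{n-1}$, and a simple one not containing $\mathrm{Sh}_{2n-2}$.*

Since $\beth_{n-1}(\mu)^+\le\beth_n(\mu)$, part 1 proves the conjecture of [HKS3], and a single $\mu$ suffices. It also computes the spectrum. If $T$ is complete and stable, and $d$ is least such that its models contain $\mathrm{Sh}_d$, then
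$$\mathrm{ch}_T(\mu^+)=\beth_{d-1}(\mu)^+\qquad\text{for every infinite }\mu .$$
The lower bound is Theorem B, and is trivial for $d=1$. The upper bound follows from compactness and Lemma 2.1.

**Theorem C.** *A graph $G$ of any size contains some $\mathrm{Sh}_n$ if it is stable with $\chi(G)>2^{\aleph_0}$, or simple with $\chi(G)>\beth_2(\aleph_0)$.*

Recall that $\kappa\to(\omega)^{<\omega}_\theta$ means that every $f:[\kappa]^{<\omega}\to\theta$ has an infinite *homogeneous* set, on whose finite subsets $f$ depends only on cardinality. The least $\kappa$ with $\kappa\to(\omega)_2^{<\omega}$, if there is one, is the *$\omega$-Erdős cardinal*.

**Theorem D.**

1. *Let $G$ be simple, $\chi(G)>\aleph_0$ and $\kappa=|G|$. If $\kappa\not\to(\omega)^{<\omega}_2$ holds in the constructible universe $L$, then $G$ contains some $\mathrm{Sh}_n$.*
2. *If the $\omega$-Erdős cardinal exists, there is a simple graph with $\chi(G)\ge2^{\aleph_0}$ that contains no $\mathrm{Sh}_n$.*

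*Thus the strong Taylor conjecture for simple graphs is consistent relative to ZFC, and its failure is equiconsistent with an $\omega$-Erdős cardinal.*

We do not decide whether ZFC alone proves the strong Taylor conjecture for stable graphs.

## 2. Three lemmas on shift graphs

For a loopless digraph $H$, let $W_k(H)$ have as vertices the directed walks with $k$ vertices. It has an arc $(x_0,\dots,x_{k-1})\to(x_1,\dots,x_k)$ for each directed walk $x_0,\dots,x_k$. Thus $W_1(H)=H$, $W_{k+1}(H)\cong W_2(W_k(H))$, and $W_k(\mathrm{Sh}_d(I))\cong \mathrm{Sh}_{d+k-1}(I)$.

The first two lemmas are classical; compare [EH].

**Lemma 2.1.** *$\chi(W_k(H))\le\mu$ if and only if $\chi(H)\le\beth_{k-1}(\mu)$.*

*Proof.* By induction it suffices to treat $k=2$. Given a proper colouring $c:H\to\{0,1\}^\mu$, colour the arc $(x,y)$ by $(\xi,c(x)(\xi))$, where $\xi$ is the first place at which $c(x)$ and $c(y)$ differ. Conversely, given a proper colouring of $W_2(H)$, colour $x$ by the set of colours of the arcs leaving $x$. Both new colourings are proper. ∎

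**Lemma 2.2.** *Suppose each vertex $x$ of a digraph is assigned a tuple $(t_0(x),\dots,t_{2r}(x))$ with distinct entries, and $t_i(y)=t_{i+1}(x)$ for all arcs $x\to y$ and all $i<2r$. Then there is no odd cycle of length at most $r$.*

*Proof.* Follow the entry $t_r(x)$ around a cycle of length at most $r$ through $x$. It stays in the tuple, its position changes by $\pm1$ at each step, and it returns to position $r$. ∎

The next lemma is essentially in [HKS1].

**Lemma 2.3.** *If every $\mathrm{Sh}_m(N)$, $N<\omega$, has a homomorphism to an elementary extension of $G$, then $G$ contains $\mathrm{Sh}_m$.*

*Proof.* By compactness and the Erdős–Rado canonical Ramsey theorem [ER], there are a homomorphism $h:\mathrm{Sh}_m(\mathbb Q)\to G'\succ G$ and a set $I\subseteq\{0,\dots,m-1\}$ such that $h(s)=h(t)$ if and only if $s|I=t|I$. As $G'$ has no loops, $I\neq\emptyset$. Let $J_1<\dots<J_p$ be the maximal intervals of $I$, and let $k$ be their largest size.

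For $u\in\mathrm{Sh}_k(N)$, choose $\hat u\in \mathrm{Sh}_m(\mathbb Q)$ whose entries on $J_l$ are $lN+u_0,\dots,lN+u_{|J_l|-1}$. The map $u\mapsto h(\hat u)$ is injective.

Suppose the arc $u\to u'$ comes from $w_0<\dots<w_k$. The intervals $J_l\cup(J_l+1)$ are disjoint, so some increasing rational $(m+1)$-tuple has the entries $lN+w_0,\dots,lN+w_{|J_l|}$ on them. Its initial and final $m$-tuples agree on $I$ with $\hat u$ and $\hat u'$ respectively. So $h(\hat u)$ and $h(\hat u')$ are adjacent, and $G$ contains $\mathrm{Sh}_k$.

Finally, send an increasing $m$-tuple to the sequence of its $k$ consecutive windows of length $m-k+1$. With windows ordered lexicographically, this embeds $\mathrm{Sh}_m(N)$ in $\mathrm{Sh}_k(N')$ for some finite $N'$. ∎

## 3. Proof of Theorem A

We first represent the edge relation by finite sets. As in [HKS3], we follow definitions of types along an elementary chain. The decomposition is analogous to the projectional resolutions of Amir and Lindenstrauss. For a different representation, of stable theories, see [CS].

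**Proposition 3.1.** *Let $f:V^2\to\{0,1\}$ be a symmetric relation, possibly with loops, that has no infinite ladder. Then there are finite sets $u(a),v(a)$ $(a\in V)$ such that*
$$f(a,b)\equiv|u(a)\cap v(b)|\pmod 2\qquad\text{for all }a,b\in V.$$

*Proof.* By symmetry, there is also no ladder with the roles of $0$ and $1$ exchanged. Call $f_a=f(a,\cdot)\in\{0,1\}^V$ the *row* of $a$, and use the product topology. Steps 1 and 2 are the usual definability and symmetry arguments of local stability.

*Step 1. If $p$ is in the closure of $\{f_a:a\in A\}$, there is a finite $A_p\subseteq A$ such that $p(b)$ depends only on $f_b|A_p$.*

Suppose not. Recursively choose $b_n,b_n'$ with $p(b_n)=1$, $p(b_n')=0$ and $f(a_i,b_n)=f(a_i,b'_n)$ for $i<n$. Then choose $a_n\in A$ whose row agrees with $p$ at $b_j,b_j'$ for all $j\le n$. By Ramsey's theorem we may assume that the common value $f(a_i,b_j)=f(a_i,b_j')$ is the same for all $i<j$. Then $(a_i,b_j)$ or $(a_i,b'_j)$ is a forbidden ladder.

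*Step 2. Without increasing an infinite $|V|$, we may assume that the rows are distinct and form a closed set.*

Let $K$ be the closure of the set of rows. By Step 1, $|K|\le|V|$. For $p,q\in K$ define $\hat f(p,q)=p(b)$, where $b$ is any element with $f_b|A_p=q|A_p$. This is well defined and continuous in $q$, and $\hat f(p,f_b)=p(b)$.

The function $\hat f$ is symmetric. To see this, recursively choose $b_n$ whose row agrees with $q$ on $A_p\cup\{a_i:i<n\}$, and $a_n$ whose row agrees with $p$ on $A_q\cup\{b_j:j\le n\}$. Then $f(a_i,b_j)$ equals $\hat f(q,p)$ for $i<j$ and $\hat f(p,q)$ for $i>j$. As there is no ladder, these values agree.

So $\hat f$ is separately continuous on the compact space $K$. It has no ladder $(p_i,q_j)$, since cluster points $p,q$ of the two sequences would give both $\hat f(p,q)=1$ and $\hat f(p,q)=0$. The map $p\mapsto\hat f(p,\cdot)$ is continuous and injective, so the rows of $\hat f$ are distinct and form a closed set. Since $f(a,b)=\hat f(f_a,f_b)$, it suffices to represent $\hat f$.

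*Step 3. Induction on $|V|$.* If $V=\{a_0,a_1,\dots\}$ is countable, take
$$u(a_i)=\{(0,i)\}\cup\{(1,j):j<i,\ f(a_i,a_j)=1\},$$
$$v(a_j)=\{(1,j)\}\cup\{(0,i):i\le j,\ f(a_i,a_j)=1\}.$$

Now let $|V|=\lambda$ be uncountable, with $f$ as in Step 2. Write $(V,f)$ as the union of a continuous elementary chain $(N_\alpha)_{\alpha<\lambda}$ with $|N_\alpha|<\lambda$.

For each $x\in V$ there is a unique $\pi_\alpha x\in N_\alpha$ whose row agrees with $f_x$ on $N_\alpha$. Indeed, by elementarity and compactness, some $p$ in the closure of $\{f_a:a\in N_\alpha\}$ agrees with $f_x$ on $N_\alpha$. This $p$ is the row of a unique $x'\in V$. By Step 1, $p$ is definable over $N_\alpha$. Hence so is $x'$, and $x'\in N_\alpha$. Uniqueness holds because distinct elements of $N_\alpha$ have rows that differ on $N_\alpha$.

By uniqueness, if $\alpha\le\beta$ and $\pi_\beta x\in N_\alpha$, then $\pi_\alpha x=\pi_\beta x$. So for each limit $\delta<\lambda$ we have $\pi_\alpha x=\pi_\delta x$ for all sufficiently large $\alpha<\delta$. Also $\pi_\alpha x=x$ for all sufficiently large $\alpha<\lambda$. Therefore
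$$J(x)=\{\alpha:\pi_{\alpha+1}x\ne\pi_\alpha x\}$$
is finite.

If $\alpha\notin J(x)$, then $f(\pi_\alpha x,\pi_\alpha y)$ and $f(\pi_{\alpha+1}x,\pi_{\alpha+1}y)$ both equal $f(\pi_\alpha x,y)$. By symmetry they also agree if $\alpha\notin J(y)$. Telescoping modulo $2$ gives
$$f(x,y)\equiv f(\pi_0x,\pi_0y)+\sum_{\alpha\in J(x)\cap J(y)}\ \sum_{\epsilon=0}^1f(\pi_{\alpha+\epsilon}x,\pi_{\alpha+\epsilon}y).$$
By induction, $f|N_\alpha^2$ has a representation $u_\alpha,v_\alpha$. Put
$$u(x)=\bigl(\{*\}\times u_0(\pi_0x)\bigr)\cup\bigcup_{\alpha\in J(x),\ \epsilon\in\{0,1\}}\{(\alpha,\epsilon)\}\times u_{\alpha+\epsilon}(\pi_{\alpha+\epsilon}x),$$
and define $v$ in the same way from the $v_\alpha$. These sets represent $f$. ∎

*Proof of Theorem A.* Suppose $G$ has no clique of size $\mu^+$. We show that $\chi(G)\le\mu$.

Represent $E$ by Proposition 3.1. At most $2^\mu$ elements occur in the sets $u(a),v(a)$, so we may take them to be functions $\mu\to\{0,1\}$. List $u(a)\cup v(a)$ without repetition as $t_0(a),\dots,t_{k-1}(a)$. Choose a finite $F\subseteq\mu$ on which these functions have distinct restrictions.

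Classify $a$ by $k$, by $F$, by the sequence of restrictions, and by which $t_i(a)$ lie in $u(a)$ and which in $v(a)$. There are at most $\mu$ classes, so it suffices to colour one class $W$.

For $a,b\in W$, the equation $t_i(a)=t_j(b)$ forces $i=j$. So adjacency in $W$ depends only on
$$S(a,b)=\{i<k:t_i(a)=t_i(b)\}.$$
Fix a set $S$ that occurs for an edge. It omits some $i<k$, because $G$ has no loops. The pairs in $W$ with $S(a,b)=S$ form a subgraph $G_S$ of $G$. Each of its edges lies within a fibre of the map $a\mapsto(t_i(a))_{i\in S}$.

In each fibre choose a maximal $G_S$-clique $Q$, so $|Q|\le\mu$. Every $a$ in the fibre satisfies $t_i(a)=t_i(q)$ for some $q\in Q$ and $i\notin S$. This follows from maximality if $a\notin Q$, and otherwise we take $q=a$. Colouring $a$ by such a pair $(i,q)$ is proper for $G_S$ on the fibre. So $\chi(G_S)\le\mu$. The product of these colourings over the finitely many $S$ properly colours $W$. ∎

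## 4. Finding shift graphs

In this section $G$ is simple. The symbols $\downarrow$ (nonforking) and $\equiv$, and the phrase "elementary map", refer to the language $\{E\}$. We use the standard forking calculus and two further facts [TZ, Chapters 7–8].

* *Independence theorem.* Let $B_1,\dots,B_r$ contain a model $M$ and be independent over it. Let the tuples $h_i$ have the same type over $M$, with $h_i\downarrow_MB_i$. Then there is $h\downarrow_MB_1\cdots B_r$ with $h\equiv_{B_i}h_i$ for all $i$.
* *Stationarity.* In a stable theory, a type over a model is definable. It has a unique nonforking extension to any larger set, given by the same definitions.

### Skolem hulls

The arguments for Lemmas 4.1–4.3 are adapted from [HKS3, §3.1].

**Lemma 4.1.** *Let $(M_i)_{i\in P}$ be sets indexed by a well-order, and write $M_I=\bigcup_{i\in I}M_i$. Suppose that $d(i)\subseteq P_{<i}$ and $M_i\downarrow_{M_{d(i)}}M_{P_{<i}}$ for all $i$. If $I,J\subseteq P$ are closed under $d$, then $M_I\downarrow_{M_{I\cap J}}M_J$.*

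*Proof.* Induct on the order type of $I\cup J$, using finite character at limits. Suppose $i=\max(I\cup J)$, say with $i\in I$. Let $I',J'$ be obtained by removing $i$. We have $M_i\downarrow_{M_{I'}}M_{J'}$, so induction and transitivity give $M_I\downarrow_{M_{I'\cap J'}}M_{J'}$. If $i\notin J$ we are done. Otherwise move $M_i$ into the base. ∎

Call an expansion $G^*$ of $G$ in a countable language *adapted* if it has a constant, Skolem functions and a well-order $<$ of $V$, and
$$c\downarrow_{\langle c\rangle_{<c}}V_{<c}\qquad\text{for all }c\in V.$$
Here $\langle\cdot\rangle$ denotes the generated substructure. Every expansion in a countable language has an adapted expansion. Indeed, by local character $\mathrm{tp}(c/V_{<c})$ does not fork over some countable subset of $V_{<c}$, and we add unary functions listing that subset.

Fix an adapted $G^*$ and a monster model $\mathfrak C\succ G^*$. Write $\mathrm{tp}^*$ for types in the expanded language. Every substructure of $\mathfrak C$ is an elementary substructure. Call a countable substructure *standard* if an automorphism of $\mathfrak C$ moves it into $G^*$. Substructures of standard structures are standard.

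**Lemma 4.2.** *If $A$ and $B$ are standard, then $A\downarrow_{A\cap B}B$.*

*Proof.* For $c\in A\cup B$ put $d(c)=\langle c\rangle_{<c}$. We claim that every tuple below $c$ is independent from $c$ over $d(c)$. Applying an automorphism, assume $c\in V$. If the claim fails, some formula over $d(c)\cup\{c\}$ that forks over $d(c)$ has a solution below $c$. By elementarity it has such a solution in $V$, contrary to adaptedness.

The set $A\cup B$ is well-ordered by $<$, and $A,B$ are closed under $d$. Apply Lemma 4.1 with $M_c=\{c\}$. ∎

A **matched edge** is an edge $(a,b)$ of $\mathfrak C$ such that $\mathrm{tp}^*(a)=\mathrm{tp}^*(b)$ and this type is realized in $V$. It gives an isomorphism $\sigma:\langle a\rangle\to\langle b\rangle$ of standard structures with $\sigma a=b$. For $n\ge1$, the edge has **depth at most $n$** if
$$x,\sigma x,\dots,\sigma^nx\in\langle a\rangle\quad\Longrightarrow\quad\sigma x=x .$$
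It has *infinite depth* if this fails for every $n$.

**Lemma 4.3.** *Let $\chi(G)>\mu$, and let $c$ be a function of $G^*$ taking at most $\mu$ values. There is a matched edge $(a,b)$ with $a\in V$ such that $c(\sigma\bar x)=c(\bar x)$ for all tuples $\bar x$ from $\langle a\rangle$.*

*Proof.* Enumerate the formulas in one variable $x$, and the terms of the form $c(t_0(x),t_1(x),\dots)$. Let $x\sim_jy$ mean that $x$ and $y$ agree on the first $j$ formulas and give the same values to the first $j$ terms. This equivalence relation has at most $\mu$ classes on $V$.

Some $a\in V$ has a $\sim_j$-equivalent neighbour for every $j$. Otherwise, choose for each $a$ an index $j$ at which this fails, and colour $a$ by $(j,[a]_{\sim_j})$. That would be a proper colouring with $\mu$ colours. Compactness now gives $b$. ∎

### Amalgamation along paths

**Proposition 4.4.** *If there is a matched edge of depth at most $n$, then $G$ contains $\mathrm{Sh}_{2n-1}$. If moreover $G$ is stable, it contains $\mathrm{Sh}_n$.*

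*Proof.* Let $(a,b)$ be the edge. Put
$$A_k=\{x:x,\sigma x,\dots,\sigma^{n-k}x\in\langle a\rangle\}\quad(0\le k\le n),\qquad A_{n+1}=\langle a\rangle\cup\langle b\rangle .$$
For $k\le n$, both $A_k$ and $\sigma A_k$ are standard substructures contained in $A_{k+1}$. The depth assumption says that $\sigma$ is the identity on $A_0$. For $1\le k\le n$ we have $A_k\cap\sigma A_k=\sigma A_{k-1}$, so Lemma 4.2 gives
$$\sigma A_k\downarrow_{\sigma A_{k-1}}A_k. \tag{1}$$

Fix $N<\omega$. Let $D=\mathrm{Sh}_1(N)$ for the stable assertion and $D=\mathrm{Sh}_n(N)$ for the simple one. A *path* will mean a directed path in $D$ with at most $n+1$ vertices, possibly empty. Write $|\pi|$ for its number of vertices. Let $\pi^-$ and ${}^-\pi$ be obtained by deleting its last and its first vertex, respectively. Subpaths are consecutive.

We construct, one path at a time, elementary maps $e_\pi:A_{|\pi|}\to\mathfrak C$ with ranges $M_\pi$. For each nonempty $\pi$ we require:

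* **(a)** on $A_{|\pi|-1}$ we have $e_\pi=e_{\pi^-}$ and $e_\pi\circ\sigma=e_{{}^-\pi}$;
* **(b)** $M_\pi$ is independent over $M_{\pi^-}\cup M_{{}^-\pi}$ from the union of all earlier ranges.

By Lemma 4.1, any two subpath-closed sets $I,J$ of paths already treated then satisfy
$$M_I\downarrow_{M_{I\cap J}}M_J. \tag{2}$$

Start with $e_\emptyset=\mathrm{id}_{A_0}$. Order the vertices of $D$ so that arcs go forward. Suppose that all paths ending before the vertex $v$ have been treated.

The paths ending at $v$ form a finite tree with root $(v)$, in which the parent of $\rho$ is ${}^-\rho$. For $\pi$ in this tree, let $I_\pi$ consist of all subpaths of the paths $\tau^-$, where $\tau$ is $\pi$ or a descendant of $\pi$. These have all been treated. Put $O_\pi=M_{I_\pi}$. Then $M_{\pi^-}\subseteq O_\pi$, and if $\pi$ has children, $O_\pi$ is the union of the sets $O_\rho$ over its children $\rho$.

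We regard maps as tuples indexed by their domains. A *candidate for $\pi$* is an elementary map $g:A_{|\pi|}\to\mathfrak C$ that extends $e_{\pi^-}$ and satisfies $g\downarrow_{M_{\pi^-}}O_\pi$.

*First pass, from the leaves to the root.* We choose candidates $g_\pi$ such that, for each child $\rho$ of $\pi$,
$$g_\pi\equiv_{O_\rho}h_\rho,\qquad\text{where }h_\rho=g_\rho\circ\sigma|A_{|\pi|}. \tag{3}$$
For a leaf, take any candidate; one exists by extension.

Suppose that $\pi$ has children and their candidates have been chosen. Put $k=|\pi|\le n$. For a child $\rho$ we have ${}^-(\rho^-)=\pi^-$. Hence, on $A_{k-1}$,
$$h_\rho=e_{\rho^-}\circ\sigma=e_{\pi^-}.$$
So the maps $h_\rho$ are elementary extensions of $e_{\pi^-}$ to $A_k$, and they all have the same type over the model $M_{\pi^-}$.

Applying $g_\rho$ to (1) gives $h_\rho\downarrow_{M_{\pi^-}}M_{\rho^-}$. Since $g_\rho$ is a candidate, also $h_\rho\downarrow_{M_{\rho^-}}O_\rho$. By transitivity,
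$$h_\rho\downarrow_{M_{\pi^-}}O_\rho .$$

In the stable case, let $g_\pi$ realize the nonforking extension to $O_\pi$ of the common type. Stationarity gives (3).

In the simple case, we use that a path in $\mathrm{Sh}_n(N)$ with $j\le n$ arcs is determined by its ends. Indeed, it corresponds to an increasing $(n+j)$-tuple, which enumerates the union of the two ends.

Let $\rho\ne\rho'$ be children of $\pi$. Suppose a vertex $w$ lies on a path in the subtree at $\rho$ and also on a path in the subtree at $\rho'$. The two segments from $w$ to $v$ coincide. They cannot end with both $\rho$ and $\rho'$, so $w$ lies on $\pi$. Consequently $I_\rho\cap I_{\rho'}$ is exactly the set of subpaths of $\pi^-$.

Apply (2) to $I_\rho$ and the union of the other sets $I_{\rho'}$. This shows that the sets $O_\rho$ are independent over $M_{\pi^-}$. The independence theorem gives a candidate $g_\pi$ satisfying (3).

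*Second pass, from the root to the leaves.* We choose $e_\rho\equiv_{O_\rho}g_\rho$ satisfying (a) and (b). Any such map is a candidate, so the first half of (a) holds. At the root, the second half holds because $\sigma$ fixes $A_0$ pointwise. If $\rho$ is a child of $\pi$, then $e_\pi\equiv_{O_\rho}h_\rho$ by (3). So we can choose $e_\rho\equiv_{O_\rho}g_\rho$ with $e_\rho\circ\sigma|A_{|\pi|}=e_\pi$, which is the second half of (a).

In either case, by extension, we may choose $e_\rho$ independent from all earlier ranges over $O_\rho\cup M_{{}^-\rho}$. Since $e_\rho$ is a candidate and $M_{{}^-\rho}\subseteq M_\rho$, we also have
$$M_\rho\downarrow_{M_{\rho^-}\cup M_{{}^-\rho}}O_\rho .$$
Transitivity gives (b). This completes the construction.

If $|\pi|=n+1$, then $e_{\pi^-}(a)=e_\pi(a)$ is adjacent to $e_{{}^-\pi}(a)=e_\pi(b)$. So $\tau\mapsto e_\tau(a)$ is a homomorphism from $W_n(D)$ to $\mathfrak C$. The digraph $W_n(D)$ is $\mathrm{Sh}_n(N)$ in the stable case and $\mathrm{Sh}_{2n-1}(N)$ in the simple case. Apply Lemma 2.3. ∎

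*Proof of Theorem B, parts 1 and 2.* Apply Lemma 2.1 to the complete loopless digraph on $V$. We obtain a function $c$ on $V^{n+1}$ with at most $\mu$ values such that
$$c(x_0,\dots,x_n)\ne c(x_1,\dots,x_{n+1})\quad\text{whenever }x_i\ne x_{i+1}\text{ for all }i\le n. \tag{4}$$
As $|V|>\mu$, we may take the values in $V$. Choose an adapted expansion including $c$. Then (4) holds in $\mathfrak C$.

Take the matched edge given by Lemma 4.3. If $x,\dots,\sigma^nx\in\langle a\rangle$ and $\sigma x\ne x$, then the elements $x_i=\sigma^ix$ contradict (4). So the edge has depth at most $n$, and Proposition 4.4 applies. ∎

## 5. Sharpness of Theorem B

Fix $n\ge2$ and put $\kappa=\beth_{n-1}(\mu)^+$.

**Lemma 5.1.** *Let $\Gamma$ be a loopless digraph definable in a structure $X$. Suppose its vertices are $n$-tuples and all its arcs have the form $(x_0,\dots,x_{n-1})\to(x_1,\dots,x_n)$. Suppose its underlying graph contains $\mathrm{Sh}_m$, where $m\ge n-1$.*

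*Then there is a map $g$ from the increasing rational $(m-n+1)$-tuples to some $X'\succ X$ with the following property. If $w_0,\dots,w_n$ are the consecutive windows of length $m-n+1$ in an increasing $(m+1)$-tuple, then $(gw_0,\dots,gw_{n-1})\to(gw_1,\dots,gw_n)$ is an arc of $\Gamma(X')$.*

*Proof.* By Ramsey's theorem there are arbitrarily large copies of $\mathrm{Sh}_m(N)$ in which all arcs are preserved or all are reversed. The digraph $\mathrm{Sh}_m(N)$ is isomorphic to its reverse. So compactness gives a digraph homomorphism $h=(h_0,\dots,h_{n-1}):\mathrm{Sh}_m(\mathbb Q)\to\Gamma(X')$. It satisfies $h_{i+1}(s)=h_i(t)$ whenever $s\to t$.

Moving $n-1$ steps backward gives
$$h_0(s)=h_{n-1}(z_1,\dots,z_{n-1},s_0,\dots,s_{m-n})$$
for any $z_1<\dots<z_{n-1}<s_0$. Hence $h_0(s)$ is a function $g$ of the first $m-n+1$ entries of $s$, and is constant if $m=n-1$. Moving $i$ steps forward gives $h_i(s)=g(s_i,\dots,s_{i+m-n})$. ∎

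**The stable example.** Let $\Gamma=W_n(K)$, where $K$ is the complete loopless digraph on $\kappa$. It is definable in a pure set, so its underlying graph is stable. By Lemma 2.1, $\chi(\Gamma)>\mu$. If it contained $\mathrm{Sh}_{n-1}$, the map $g$ of Lemma 5.1 would be constant and would produce a loop.

**The simple example.** A *tetrahedron* in a 3-uniform hypergraph is a set of four points all of whose triples are hyperedges. The Fraïssé limit of the finite tetrahedron-free 3-uniform hypergraphs has a simple theory (Hrushovski; see [Co]).

For a model $(X,R)$ of this theory, let $\Gamma$ have vertex set $X^n$ and arcs
$$(x_0,\dots,x_{n-1})\to(x_1,\dots,x_n)\quad\text{whenever}\quad R(x_0,x_1,x_n)\wedge R(x_0,x_{n-1},x_n).$$
Its underlying graph is definable in $X$, hence simple.

Suppose it contains $\mathrm{Sh}_{2n-2}$, and take $g$ from Lemma 5.1. Choose arcs $p\to q$ and $r\to s$ in $\mathrm{Sh}_{n-1}(\mathbb Q)$ with $\max q<\min r$. For $y\in\{r,s\}$, the $(2n-1)$-tuple enumerating $p\cup q\cup y$ gives $R(gp,gq,gy)$. For $x\in\{p,q\}$, the tuple enumerating $x\cup r\cup s$ gives $R(gx,gr,gs)$. So $gp,gq,gr,gs$ form a tetrahedron, a contradiction.

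It remains to find $X$ of size $\kappa$ with $\chi(\Gamma)>\mu$. We use a Specker graph, following Erdős and Hajnal. Let $\ell=n(n+1)+1$. Let $H$ be the digraph on the increasing $\ell$-tuples from $\kappa$ in which
$$x\to y\iff x_{i+n}<y_i<x_{i+n+1}\ \text{ whenever }i+n+1<\ell .$$

Call a set $C$ of vertices *large* if there are unboundedly many $x_0$, for each of which there are unboundedly many $x_1$, and so on, with $x\in C$. Since $\kappa$ is regular, every partition into fewer than $\kappa$ classes has a large class. Two members of a large class can be chosen entry by entry in any prescribed interleaving, so the class contains an arc. Thus $\chi(H)=\kappa$.

A directed walk from $x$ to $y$ with $j$ arcs, $1\le j\le n$, forces $x_{jn}<y_0<x_{j(n+1)}$. These intervals are disjoint for different $j$, so $x$ and $y$ determine $j$. Also, first coordinates increase along arcs.

For every directed path $v_0\to\dots\to v_n$ in $H$ and every $0<i<n$, declare $\{v_0,v_i,v_n\}$ a hyperedge. Suppose $x,y,z,w$ is a tetrahedron, listed by increasing first coordinate. The hyperedge $\{x,y,z\}$ gives a path from $x$ to $z$ with $n$ arcs. The hyperedge $\{x,z,w\}$ gives one with fewer than $n$ arcs. This is impossible.

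So this hypergraph is tetrahedron-free, and it embeds in a model $X$ of size $\kappa$. Then $W_n(H)\subseteq\Gamma$, and Lemma 2.1 gives $\chi(\Gamma)>\mu$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

Let $G$ be simple and contain no $\mathrm{Sh}_n$. Fix an adapted expansion. By Proposition 4.4, every matched edge has infinite depth.

There are at most $2^{\aleph_0}$ complete types $p(x)$ in the expanded language. So it suffices to bound the chromatic number of the set $V_p$ of realizations in $V$ of one such type.

For a matched edge $(a,b)$ with $a\models p$, define a digraph $H_{ab}$ on $V_p$. Put $x\to y$ if $t(x)=t'(y)$ for all unary terms $t,t'$ with $t(a)=t'(b)$.

**Claim.** *$H_{ab}$ is bipartite.*

Given $r\ge1$, choose $z$ with $\sigma z\ne z$ and $z,\dots,\sigma^{2r}z\in\langle a\rangle$. These elements are distinct, because $\sigma$ preserves $<$. Write $\sigma^iz=t_i(a)$. Then $t_i(b)=t_{i+1}(a)$ for $i<2r$. So Lemma 2.2 applies to $H_{ab}$ for every $r$, which proves the claim.

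**The simple case.** Every edge $(a,b)$ within $V_p$ is matched and is an arc of $H_{ab}$. This digraph depends only on a set of pairs of terms, so there are at most $2^{\aleph_0}$ such digraphs. The product of their 2-colourings properly colours $V_p$ with at most $\beth_2(\aleph_0)$ colours.

**The stable case.** We show that countably many bipartite graphs cover the edges within $V_p$, which gives a colouring with $2^{\aleph_0}$ colours.

Let $(a,b)$ be such an edge, and put $M=\langle a\rangle\cap\langle b\rangle$. Let $\delta(y,\bar c)$ define the $E$-type of $a$ over $M$, where $\bar c$ is a finite tuple from $M$. By Lemma 4.2, $a\downarrow_Mb$, so $\delta(b,\bar c)$ holds.

Put $M_0=\langle\bar c\rangle$. Choose $b'$ with $\mathrm{tp}^*(b'/M_0)=\mathrm{tp}^*(b/M_0)$ such that $\mathrm{tp}^*(b'/\langle a\rangle)$ is finitely satisfiable in $M_0$. There are tuples of terms $\bar r,\bar l$ with
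$$\bar c=\bar r(a)=\bar l(b)=\bar l(b').$$
Finite satisfiability gives $\langle a\rangle\cap\langle b'\rangle=M_0$, so $a\downarrow_{M_0}b'$ by Lemma 4.2. The formula $\delta(y,\bar c)$ also defines the $E$-type of $a$ over $M_0$, and $b'$ satisfies it. Hence $aEb'$, and $(a,b')$ is a matched edge.

If $t(a)=t'(b')$, this element lies in $M_0$, so it is $s(\bar c)$ for some term $s$. Then $p$ contains the equations $t(x)=s(\bar r(x))$ and $t'(x)=s(\bar l(x))$. It follows that
$$\{(x,y)\in V_p^2:\bar r(x)=\bar l(y)\}\subseteq H_{ab'} .$$
The digraph on the left is therefore bipartite, and it contains $(a,b)$. There are only countably many pairs $(\bar r,\bar l)$. ∎

## 7. Proof of Theorem D

### Part 1

The condensation argument follows ideas of Silver, and of Devlin and Paris [DP] on free subsets in $L$.

Choose $f:[\kappa]^{<\omega}\to2$ in $L$ with no infinite homogeneous set in $L$. The tree of finite homogeneous sets, ordered by end-extension, has no infinite branch in $L$. By absoluteness of well-foundedness, $f$ has no infinite homogeneous set at all.

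Choose a limit ordinal $\lambda$ with $\kappa<\lambda<\kappa^+$ and $f\in L_\lambda$, and identify the vertex set with $L_\lambda$. Take an adapted expansion that includes $\in$, constants for $f$ and $\kappa$, and an injection $\iota:L_\lambda\to\kappa$.

Lemma 4.3, with $c$ constant, gives a matched edge $(a,b)$ with $a\in L_\lambda$. By Proposition 4.4 it suffices to show that its depth is finite. Suppose it is infinite, and put
$$D_k=\{x:x,\sigma x,\dots,\sigma^kx\in\langle a\rangle\}.$$
Then $D_k\prec G^*$ and $D_{k+1}\cup\sigma D_{k+1}\subseteq D_k$. The map $\sigma$ moves an element of each $D_k$. Applying $\iota$, we see that it moves an ordinal in $D_k\cap\kappa$.

By condensation, $(D_k,\in,f)\cong(L_{\alpha_k},\in,f_k)$ for some $\alpha_k$ and $f_k$. The ordinal $\alpha_k$ is the order type of the ordinals in $D_k$. The position of $f_k$ in the canonical well-order $<_L$ is the order type of $\{x\in D_k:x<_Lf\}$. Both are nonincreasing in $k$, hence eventually constant. So for some $k$ there is an isomorphism
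$$h:(D_k,\in,f)\to(D_{k+1},\in,f).$$
It fixes $\kappa$, which is definable from $f$.

The maps $h$ and $\sigma\circ h$ are elementary self-embeddings of $(D_k,\in,f)$ that differ at an ordinal below $\kappa$. So one of them, say $j$, moves an ordinal below $\kappa$. Let $\gamma_0$ be the least such ordinal in $D_k$, and put $\gamma_i=j^i(\gamma_0)$. This is an increasing sequence below $\kappa$.

Let $y\subseteq\{\gamma_i:i<\omega\}$ be finite. Since $j$ fixes $D_k\cap\gamma_0$ pointwise, for each $m\ge0$ the structure $D_k$ satisfies
$$\forall\xi_1,\dots,\xi_m<\gamma_0\quad f(\{\xi_1,\dots,\xi_m\}\cup y)=f(\{\xi_1,\dots,\xi_m\}\cup j(y)).$$
Applying $j^r$ shows that $f(x\cup y)=f(x\cup j(y))$ for all $x\subseteq\{\gamma_i:i<r\}$ and all finite $y\subseteq\{\gamma_i:i\ge r\}$.

Every $m$-element subset of $\{\gamma_i:i<\omega\}$ is obtained from $\{\gamma_0,\dots,\gamma_{m-1}\}$ by repeatedly shifting a final segment in this way. So $\{\gamma_i:i<\omega\}$ is homogeneous for $f$, a contradiction. ∎

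### Part 2

Take two sorts $U$ and $X$, functions $f_i:U\to X$ and predicates $P_i\subseteq U$ for $i<\omega$, and a relation $R\subseteq U^2$. Let $\Delta(x,y)$ be the least $i$ at which $P_i(x)$ and $P_i(y)$ differ, or $\omega$ if there is none. Let $T_0$ be the universal theory with axioms
$$f_i(x)\ne f_j(x)\qquad(i\ne j),$$
$$R(x,y)\wedge\Delta(x,y)\ge k\ \longrightarrow\ f_{k+1}(x)=f_k(y)\qquad(k<\omega).$$
The case $k=0$ makes $R$ irreflexive. The *graph* of a model is the underlying graph of $(U,R)$.

Models of $T_0$ amalgamate disjointly: take their union over the common substructure and add no $R$-pairs. Let $T_1$ be the common theory of the existentially closed models of $T_0$. Every model of $T_0$ embeds in a model of $T_1$.

**Step 1: $T_1$ eliminates quantifiers.** Let $\varphi(x,\bar y)$ be quantifier-free, with $|\bar y|=s$, mentioning $f_i$ and $P_i$ only for $i<m$. Let $\mathcal L'$ consist of $R$ and the symbols $f_i,P_i$ with $i\le m+s+1$.

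Let $M,M'\models T_0$. Suppose that $\bar b\in M$ and $\bar b'\in M'$ have the same quantifier-free $\mathcal L'$-type, and that $M\models\varphi(a,\bar b)$. We find a solution of $\varphi(x,\bar b')$ in a model of $T_0$ extending $M'$.

Let $\theta:C\to C'$ be the isomorphism between the $\mathcal L'$-substructures generated by $\bar b$ and $\bar b'$. If $a\in C$, use $\theta a$. If $a\in X\setminus C$, use a new element of sort $X$.

Otherwise $a\in U\setminus C$. Choose $k\in[m,m+s]$ different from all $\Delta(a,b)$ with $b\in C\cap U$. Add a new element $a'$ of sort $U$ as follows.

* Give $a'$ the same predicates as $a$, except that $P_k$ is reversed.
* If $i\le m+s+1$ and $f_i(a)\in C$, put $f_i(a')=\theta f_i(a)$. Let all other $f_i(a')$ be distinct new elements.
* Copy through $\theta$ the $R$-pairs between $a$ and $C$, and add no others.

For $b\in C\cap U$ we have $\Delta(a',\theta b)=\min(k,\Delta(a,b))$. So every equation that the axioms require of $a'$ and $\theta b$ is an $\mathcal L'$-equation that held of $a$ and $b$, and it has been copied. The extension is thus a model of $T_0$, and it satisfies $\varphi(a',\bar b')$.

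Hence, across all existentially closed models, the truth of $\exists x\,\varphi(x,\bar y)$ depends only on the quantifier-free $\mathcal L'$-type of $\bar y$. There are finitely many such types, so quantifier elimination follows.

**Step 2: every completion of $T_1$ is simple.** Work in a monster model. By amalgamation and quantifier elimination, every small model of $T_0$ extending a substructure embeds over that substructure. Define
$$A\downarrow^0_CB\iff\langle A\rangle\cap\langle B\rangle\subseteq\langle C\rangle .$$

The Kim–Pillay theorem [KP] says that a theory is simple if it has an invariant independence relation satisfying symmetry, monotonicity, transitivity, finite character, local character, extension, and the independence theorem over models. Here $\langle A\cup B\rangle=\langle A\rangle\cup\langle B\rangle$, and finitely generated structures are countable. This gives all the properties up to local character. Extension follows from disjoint amalgamation.

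For the independence theorem, let $A_1,A_2,B_1,B_2$ be substructures containing $M$, with $B_1\cap B_2=A_1\cap B_1=A_2\cap B_2=M$ and $A_1\cong_MA_2$. Take a new copy $A$ of $A_1$ over $M$. Put a structure on $A\cup B_1\cup B_2$ by keeping $B_1\cup B_2$ and making $A\cup B_i$ a copy of $A_i\cup B_i$ over $B_i$.

Every pair of elements lies in one of these three pieces, and each axiom has at most two variables. So this structure is a model of $T_0$. Embedding it over $B_1\cup B_2$ proves the independence theorem. Thus the graph of any model of $T_1$ is simple.

**Step 3: the graph of a model of $T_0$ contains no $\mathrm{Sh}_n$.** By Ramsey's theorem $\mathrm{Sh}_n(\omega)$ is not bipartite. So some $\mathrm{Sh}_n(N)$ has an odd cycle, of length $r$ say.

Partition $U$ into finitely many classes according to the predicates $P_i$ with $i<2r$. By Lemma 2.2, applied to $f_0,\dots,f_{2r}$, no class contains a cycle of length $r$. But if the graph contained $\mathrm{Sh}_n$, Ramsey's theorem would put a copy of $\mathrm{Sh}_n(N)$ inside one class.

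**Step 4: large chromatic number.** Let $\kappa$ be the $\omega$-Erdős cardinal. By a theorem of Silver, $\kappa$ is inaccessible and $\kappa\to(\omega)^{<\omega}_\nu$ for all $\nu<\kappa$ [Ka, §7].

Define a model of $T_0$ as follows. Let $X=\kappa$. Let $U$ consist of the pairs $(\eta,x)$ with $\eta\in\{0,1\}^\omega$ and $x\in\kappa^\omega$ strictly increasing. Put $f_i(\eta,x)=x_i$, and let $P_i(\eta,x)$ mean $\eta(i)=1$. Let $R((\eta,x),(\zeta,y))$ hold when $\eta\ne\zeta$ and $y_i=x_{i+1}$ for all $i\le k$, where $k$ is the first place at which $\eta$ and $\zeta$ differ.

Let $c$ colour $U$ with fewer than $2^{\aleph_0}$ colours. For a finite increasing sequence $s$ from $\kappa$, put
$$F(s)=\{(\eta,c(\eta,y)):(\eta,y)\in U,\ y\text{ begins with }s\}.$$
The function $F$ takes at most $\beth_2(\aleph_0)<\kappa$ values. Let $x=(x_0<x_1<\cdots)$ be homogeneous for it.

Choose $\eta\ne\zeta$ with $c(\eta,x)=c(\zeta,x)$, and let $k$ be the first place at which they differ. Since $F(x_0,\dots,x_k)=F(x_1,\dots,x_{k+1})$, some $y$ beginning with $(x_1,\dots,x_{k+1})$ satisfies $c(\zeta,y)=c(\zeta,x)$. Then $(\eta,x)$ and $(\zeta,y)$ are adjacent and have the same colour. So the chromatic number is at least $2^{\aleph_0}$.

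Embed this model in a model of $T_1$. By Steps 2 and 3, the graph of the larger model is as required. ∎
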